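\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pvol}{pvol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Complex volumes of hyperbolic Dehn fillings]{On algebraic relations among complex volumes of hyperbolic Dehn fillings}
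\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be an $n$-cusped hyperbolic $3$-manifold. Jeon has used anomalous subvarieties of holonomy varieties to classify Dehn fillings by the complex lengths of their core geodesics, and has conjectured that the complex volume gives the same classification. We prove a transcendence theorem that connects the two invariants for all fillings whose coefficients lie between $H$ and $H^A$, where $A$ is arbitrary and $H$ is large.

First, for every $\M$, we show that the volume changes of any fixed number of such fillings satisfy at most one linear relation of height at most $H^A$ beyond those satisfied by their core lengths.

Second, if no cusp shape of $\M$ is commensurable with the mirror image of a cusp shape, we show that equal complex volume implies equal pseudo complex volume, with no exceptions. If the cusp shapes are also non-symmetric, the complex volume determines the filling.

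Finally, under these two hypotheses, we show that $\pi$ and the complex volume changes of independent fillings satisfy no polynomial relation of degree at most $A$ and height at most $H^A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The motivating conjectures}
All hyperbolic $3$-manifolds in this paper are oriented, complete and of finite volume. Let $\M$ be one with $n$ cusps. For a tuple of slopes $s=(p_1/q_1,\dots,p_n/q_n)$ in lowest terms, let $\M_s$ be the corresponding Dehn filling, and put $|p/q|:=\max(|p|,|q|)$. We call $s$ \emph{long} if every $|p_j/q_j|$ is large. By Thurston's theorem, long fillings are hyperbolic and their volumes approach $\vol\M$ from below. The following question, which refines one of Gromov \cite{Gr}, is raised in \cite{J5,JO}.

\begin{question}
When do two long Dehn fillings of $\M$ have the same volume, or the same complex volume?
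\end{question}

Here the \emph{complex volume} is $\vol_\C:=\vol+\sqrt{-1}\,\mathrm{CS}$, where $\mathrm{CS}$ is the Chern--Simons invariant, taken modulo $\pi^2\Z$. Let $\lambda(s)$ be the sum of the complex lengths of the $n$ core geodesics of $\M_s$. By work of Neumann--Zagier \cite{NZ} and Yoshida \cite{Y}, $\vol_\C\M_s$ is approximated by the \emph{pseudo complex volume}
\[
\pvol_\C\M_s:=\vol_\C\M-\frac{\pi}{2}\lambda(s)\mod \sqrt{-1}\,\pi^2\Z .
\]
The number $e^{\lambda(s)}$ is algebraic. An equality between two pseudo complex volumes is therefore an unlikely intersection on the square of the holonomy variety of $\M$. This is one reason for the study of anomalous subvarieties of holonomy varieties in \cite{J4}, and it leads to results such as the following \cite{J3}. See also \cite{J5} for $n=2$.

\begin{theorem}[Jeon]\label{jeon}
If $\M$ has non-symmetric cusp shapes, then sufficiently long fillings of $\M$ are determined by their pseudo complex volumes.
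\end{theorem}

The hypothesis is recalled in Definition \ref{shapes}. For the volume itself, Jeon proposed three conjectures. The first is from \cite{J5} and the other two are from \cite{J3}.

\begin{conjecture}\label{c1}
Two fillings of $\M$ have the same complex volume if and only if they have the same pseudo complex volume.
\end{conjecture}

\begin{conjecture}\label{c2}
If $\M$ has non-symmetric cusp shapes, then sufficiently long fillings of $\M$ are determined by their complex volumes.
\end{conjecture}

\begin{conjecture}\label{c3}
If $n=1$ and the cusp shape is not quadratic, then for each $k$ the volumes of any $k$ distinct, sufficiently long fillings of $\M$ are linearly independent over $\Q$.
\end{conjecture}

The last one is a strong form of Thurston's problem of showing that hyperbolic volumes are not all rationally related \cite{Th}. For $n=1$, Jeon and Oh \cite{JO} proved Conjecture \ref{c1} for long fillings and classified these fillings by complex volume. Their argument rests on the discreteness of $\mathrm{SL}_2(\Z)$ and uses only the leading term of the Neumann--Zagier expansion to find the relation between the slopes. Upper bounds for the number of fillings with a given volume, again for $n=1$, are given in \cite{J2,JO}.

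The difficulty in general is that volumes are sums of dilogarithms. A relation among them is not known to impose any algebraic condition on the Dehn filling points, so the theory of unlikely intersections does not apply to it.

\subsection{Main results}
In this paper we show that such relations do impose algebraic conditions, provided that all the integers involved are polynomially comparable. For $H>1$ and a positive integer $A$, let
\[
\D(H,A):=\{s\;:\;H\le |p_j/q_j|\le H^A\ \text{ for }1\le j\le n\}.
\]
The \emph{height} of an integer vector or polynomial is the largest absolute value of its coefficients. Let $\ell(s):=\re\lambda(s)$ be the total length of the core geodesics. Our first main result needs no assumption on $\M$.

\begin{theorem}\label{main1}
Let $\M$ be a cusped hyperbolic $3$-manifold and $k,A\ge1$. There exists $H_0$ such that the following holds for all $H\ge H_0$ and $s_1,\dots,s_k\in\D(H,A)$. Let $V\subset\Q^k$ be spanned by the vectors $c\in\Z^k$ of height at most $H^A$ with
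\[
\sum_{i=1}^k c_i\,(\vol\M-\vol\M_{s_i})=0 .
\]
Then $\{c\in V:\sum_i c_i\,\ell(s_i)=0\}$ has codimension at most $1$ in $V$.
\end{theorem}

An equality of complex volumes consists of two real equations, so one may hope that the possible exception disappears for it. This is the case unless a mirror symmetry makes one of the two equations automatic, which the next definition rules out.

\begin{definition}\label{shapes}
Two non-real numbers are commensurable if they are related by an element of $\mathrm{PGL}_2(\Q)$. Let $\tau_1,\dots,\tau_n$ be the cusp shapes of $\M$. They are non-symmetric if $\tau_j$ is not commensurable with $\tau_l$ for any $j\ne l$. They are chiral if $\tau_j$ is not commensurable with $\overline{\tau}_l$ for any $j,l$, including $j=l$.
\end{definition}

For instance, the cusp shapes are chiral whenever the invariant trace field has odd degree (Lemma \ref{odd}). Our second main result is the following.

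\begin{theorem}\label{main2}
Let $\M$ be an $n$-cusped hyperbolic $3$-manifold with chiral cusp shapes, and let $A\ge1$. There exists $H_0$ such that, for all $H\ge H_0$ and $s,s'\in\D(H,A)$,
\[
\vol_\C\M_s=\vol_\C\M_{s'}\quad\Longrightarrow\quad\pvol_\C\M_s=\pvol_\C\M_{s'} .
\]
If the cusp shapes are also non-symmetric, then $\vol_\C\M_s=\vol_\C\M_{s'}$ implies $s=s'$.
\end{theorem}

Thus, for chiral cusp shapes and any number of cusps, Conjecture \ref{c2} and the transcendental direction of Conjecture \ref{c1} hold on all of $\D(H,A)$.

The method is not confined to linear relations. Let $\Delta(s)\in\C$ be the representative of $\vol_\C\M_s-\vol_\C\M$ fixed in \eqref{delta}. Let $[s]$ be the formal sum $\sum_j[j,p_j/q_j]$ in the $\Q$-vector space whose basis consists of all pairs of a cusp and a slope. We call $s_1,\dots,s_k$ \emph{independent} if $[s_1],\dots,[s_k]$ are linearly independent. When $n=1$ or $k\le3$, this just means that they are distinct.

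\begin{theorem}\label{main3}
Let $\M$ have chiral and non-symmetric cusp shapes, and let $k,A\ge1$. There exists $H_0$ such that the following hold for all $H\ge H_0$ and all independent $s_1,\dots,s_k\in\D(H,A)$. Call a nonzero integer polynomial admissible if it has degree at most $A$ and height at most $H^A$.
\begin{enumerate}
\item No admissible polynomial vanishes at $\big(\pi,\Delta(s_1),\dots,\Delta(s_k)\big)$.
\item Any two admissible polynomials vanishing at
\[
\big(\pi,\re\Delta(s_1),\im\Delta(s_1),\dots,\re\Delta(s_k),\im\Delta(s_k)\big)
\]
have a nonconstant common factor.
\end{enumerate}
\end{theorem}

In other words, up to polynomial height the complex volume changes are algebraically independent, and the volume and Chern--Simons changes together satisfy at most one relation. Consequences in the direction of Conjecture \ref{c3} are given in Section \ref{appl}.

These results do not prove the three conjectures in full. We do not treat slopes or coefficients of super-polynomially different sizes, and we cannot exclude the single relation left open in Theorems \ref{main1} and \ref{main3}(2). The proofs give no explicit value for $H_0$.

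\subsection{Remarks on the proof strategy}
The volume of a long filling is an analytic function of its coefficients and $\pi$, with Taylor coefficients in a number field. Given a sequence of counterexamples, we form the smallest analytic germ over that field which contains it. An auxiliary polynomial, as in Runge's method \cite{Ru}, shows that the dimension of this germ is at least that of the Zariski closure of the integers involved (Lemma \ref{runge}). Since the polynomial has algebraic coefficients, the conclusion applies to every sequence, however sparse. Point counting in the style of Bombieri--Pila \cite{BP} and Pila--Wilkie, which is used in \cite{JO}, only bounds the number of exceptions.

We then compare two dimensions by Ax's method of K\"ahler differentials \cite{Ax}. Each volume relation that is not forced by linear relations among the logarithmic holonomies produces a new differential form. There is room for only one such form, and it is accounted for by $\pi$ (Proposition \ref{core}). The functional statement used here, Lemma \ref{axdilog}, is of Ax--Schanuel type. Much more general statements of that type are known (see \cite{BCFN}), but we give a direct proof.

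Lastly, we describe the linear relations among the logarithmic holonomies (Proposition \ref{blocks}). This step is a variant of Theorem \ref{jeon} that allows complex conjugation. As in \cite{J3} it starts from bounded height, and as in \cite{J4} it studies an anomalous subvariety through the Jacobian at the identity.

\section{Background}

\subsection{Holonomy variety}
Let $\G:=\C^*$ and $\kappa:=2\pi\sqrt{-1}$. We use the following facts from \cite{NZ}. See also \cite[Section 2.1]{J4}.

\begin{theorem}[Thurston, Neumann--Zagier]\label{nz}
The holonomy variety $\X\subset\G^{2n}$ of $\M$ has dimension $n$ and is defined over $\overline\Q$. There is a function $\Phi(u)=\sum_j\tau_ju_j^2+O(|u|^4)$, holomorphic near $0\in\C^n$ and even in each variable, with $\im\tau_j>0$, such that
\[
(M_j,L_j)_{1\le j\le n}:=(e^{u_j},e^{v_j})_{1\le j\le n}\in\X,\qquad\text{where }v_j:=\frac12\frac{\partial\Phi}{\partial u_j}.
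\]
For long $s$, the hyperbolic structure on $\M_s$ corresponds to a solution $u(s)$ of
\begin{equation}\label{fill}
p_ju_j+q_jv_j=\kappa\qquad(1\le j\le n),
\end{equation}
and $u(s)\to0$ as $\min_j|p_j/q_j|\to\infty$.
\end{theorem}

The point of $\X$ given by $u(s)$ is the \emph{Dehn filling point} of $s$. For a number field $K\subset\C$, we write $K\{u\}$ for the ring of convergent power series with coefficients in $K$.

\begin{lemma}\label{nash}
There is a number field $K$, containing $\sqrt{-1}$ and stable under complex conjugation, such that $\Phi\in K\{u\}$. Let $J$ be the symmetric matrix $(\partial v_j/\partial u_l)$. Under any $K$-homomorphism from $K\{u\}$ to a field $E$, the images of $M_j,L_j,J$ satisfy
\begin{equation}\label{dlog}
\frac{dL_j}{L_j}=\sum_l J_{jl}\frac{dM_l}{M_l}
\end{equation}
in the space $\Omega_{E/K}$ of K\"ahler differentials.
\end{lemma}

\begin{proof}
As $\dim\X=n$, each $L_j$ is a power series in $M_1-1,\dots,M_n-1$ that is algebraic over $\Q(M_1,\dots,M_n)$. It has finitely many conjugates under $\mathrm{Aut}(\C)$, so its coefficients lie in a number field. This gives $K$.

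The algebraic power series over $K$ converge and form the henselization of $K[M_1,\dots,M_n]$ at $(1,\dots,1)$ \cite[\S44]{Na}. This ring is a direct limit of \'etale algebras, so its module of K\"ahler differentials is free on the $dM_l$. Hence $dL_j=\sum_l(\partial L_j/\partial M_l)\,dM_l$ holds there, and it is preserved by any homomorphism.
\end{proof}

\subsection{Complex volume}
The complex length of the $j$-th core geodesic of $\M_s$ is
\begin{equation}\label{length}
\lambda_j=-(r_ju_j+t_jv_j),\qquad p_jt_j-q_jr_j=1,
\end{equation}
evaluated at $u(s)$ \cite[Lemma 4.2]{NZ}. We choose the integers $r_j,t_j$ so that $-\pi<\im\lambda_j\le\pi$. They are then $O(|p_j/q_j|)$, and $\lambda(s)=\sum_j\lambda_j$. From \eqref{fill} and \eqref{length},
\begin{equation}\label{area}
2\pi\re\lambda_j=\im(\overline u_jv_j)=(1+o(1))\frac{4\pi^2\im\tau_j}{|p_j+q_j\tau_j|^2}.
\end{equation}
Let $\Psi:=\Phi-\sum_ju_jv_j$. As an identity of holomorphic forms,
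\begin{equation}\label{psi}
d\Psi=\sum_j(v_j\,du_j-u_j\,dv_j).
\end{equation}

\begin{theorem}[Neumann--Zagier \cite{NZ}, Yoshida \cite{Y}]
For long $s$, we have $\vol_\C\M_s=\vol_\C\M+\Delta(s)$ modulo $\sqrt{-1}\,\pi^2\Z$, where
\begin{equation}\label{delta}
\Delta(s):=\frac{\Psi(u(s))}{4\sqrt{-1}}-\frac\pi2\lambda(s).
\end{equation}
\end{theorem}

\subsection{Chiral cusp shapes}
A non-real quadratic number is commensurable with its conjugate, so chiral cusp shapes are never quadratic. The following criterion is easy to check in practice.

\begin{lemma}\label{odd}
If the invariant trace field of $\M$ has odd degree, then $\M$ has chiral cusp shapes.
\end{lemma}

\begin{proof}
This field contains the cusp shapes \cite{MR}. If $\overline\tau_l$ is commensurable with $\tau_j$, it therefore contains $\Q(\tau_l,\overline\tau_l)$. Complex conjugation acts nontrivially on this subfield, so its degree is even.
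\end{proof}

\subsection{Heights and unlikely intersections}
The two theorems of this subsection concern the absolute Weil height. They are needed only for Proposition \ref{blocks}.

\begin{theorem}[Jeon \cite{J1}]\label{height}
The Dehn filling points of $\M$ are algebraic and have uniformly bounded height.
\end{theorem}

\begin{theorem}\label{nondense}
Let $G$ be a torus and $\Y\subset G$ be an irreducible subvariety over $\overline\Q$ lying in no proper algebraic subgroup. Then the points of $\Y$ that have height below a given bound and lie in an algebraic subgroup of codimension greater than $\dim\Y$ are not Zariski dense in $\Y$.
\end{theorem}

This is a standard consequence of two known results, and we recall the deduction. For an irreducible $\ZZ\subset\Y$, let $\langle\ZZ\rangle$ be the smallest torsion coset containing it, and let $\delta(\ZZ):=\dim\langle\ZZ\rangle-\dim\ZZ$. Call $\ZZ$ \emph{optimal} if every strictly larger irreducible subvariety of $\Y$ has larger $\delta$.
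\begin{enumerate}
\item[(a)] All but finitely many of the points in Theorem \ref{nondense} lie on some $\ZZ$ with $\dim\ZZ>0$ and $\delta(\ZZ)<\delta(\Y)$ \cite[Lemma 8.1]{BMZ}.
\item[(b)] The smallest coset containing an optimal $\ZZ$ is a translate of one of finitely many subtori, and $\ZZ$ is a component of the intersection of $\Y$ with that coset (\cite{Po}, together with \cite[Section 4]{HP}).
\end{enumerate}

\begin{proof}
We use induction on $\dim G$. By (a), we need only consider points $P$ on an optimal $\ZZ$ with $\dim\ZZ>0$ and $\delta(\ZZ)<\delta(\Y)$. By (b), we may fix the subtorus $G'\ne1$ attached to $\ZZ$. Let $\Y'$ be the closure of the image of $\Y$ in $G/G'$. For $P$ outside a proper closed subset of $\Y$, we have $\dim\ZZ=\dim\Y-\dim\Y'$. The image of $P$ then has bounded height and lies in a torsion coset of codimension
\[
\dim G-\dim\langle\ZZ\rangle>\dim\Y-\dim\ZZ=\dim\Y'.
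\]
By induction, these images are not dense in $\Y'$.
\end{proof}

\subsection{Ax's lemma}
We use the following lemma from \cite{Ax}, in the form given in \cite[Proposition 4]{Ro}.

\begin{lemma}\label{ax}
Let $C\subset E$ be fields of characteristic $0$. Let $c_1,\dots,c_t\in C$ be linearly independent over $\Q$, and let $z_1,\dots,z_t\in E^*$ and $w\in E$. If $\sum_lc_l\,dz_l/z_l=dw$ in $\Omega_{E/C}$, then every $z_l$ is algebraic over $C$.
\end{lemma}

\section{Main Result I}
In this section we prove Proposition \ref{core}, on which all three main results depend, and deduce Theorem \ref{main1} from it.

\subsection{The setting}\label{setting}
Each main theorem is proved by contradiction. A sequence of counterexamples, indexed by $\nu\in\mathbb N$, consists of numbers $H_\nu\to\infty$, fillings $s_{1,\nu},\dots,s_{k,\nu}\in\D(H_\nu,A)$, and a fixed number of further integers of size $O(H_\nu^A)$, namely the coefficients of the relations.

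Fix a nonprincipal ultrafilter on $\mathbb N$. The phrase \emph{for almost all $\nu$} refers to it. Let ${}^*\C$ be the field of complex sequences modulo equality for almost all $\nu$. We regard each of the sequences above as an element of ${}^*\C$ and drop the index $\nu$. An element $y\in{}^*\C$ is \emph{small} if $|y|\le H^{-\epsilon}$ for some real $\epsilon>0$. An element of ${}^*\C$ that is algebraic over $\Q$ is a constant sequence. In particular,
\begin{equation}\label{smallalg}
\text{a small element that is algebraic over $\Q$ is zero.}
\end{equation}

Let $F\subset{}^*\C$ be the field generated by the integers $p_j,q_j,r_j,t_j$ of all $k$ fillings and by the further integers. Let $m$ be its transcendence degree over $\Q$.

We treat the fillings and their mirror images together. For $1\le h\le k$ and $1\le j\le n$, let $u_a,v_a,\tau_a,p_a,q_a$, with $a=(h,j)$, be the data of $s_h$ at the $j$-th cusp, and let $\Psi_h:=\Psi(u(s_h))$. For the index $k+h$ we take the complex conjugates of $u_a,v_a,\tau_a,\Psi_h$ and the negatives of $p_a,q_a$. These are related through the conjugate series $\overline\Phi\in K\{u\}$, to which Lemma \ref{nash} and \eqref{psi} apply equally. There are $N:=2kn$ indices $a$, and for each of them
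\begin{equation}\label{filla}
p_au_a+q_av_a=\kappa .
\end{equation}
We put $M_a:=e^{u_a}$ and $L_a:=e^{v_a}$. From now on $J$ denotes the block diagonal $N\times N$ matrix $(\partial v_a/\partial u_b)$ at this point. It differs from $\mathrm{diag}(\tau_a)$ by a matrix with small entries.

Let $W\subset{}^*\C$ be the $\Q$-span of all the $u_a$ and $v_a$. Define
\[
\omega_h:=\sum_{a=(h,j)}u_a\wedge v_a\in{\textstyle\bigwedge^2_\Q}W,\qquad
\I:=\Big\{e\in\Q^{2k}\;:\;\sum_he_h\omega_h=0\Big\}.
\]
Here and below, $\sum_{a=(h,j)}$ runs over $1\le j\le n$ with $h$ fixed. The space $\I$ will turn out to record the volume relations that are forced by linear relations among the $u_a$ and $v_a$.

\subsection{Preliminary lemmas}
Let $\epsilon_a:=1/(p_a+q_a\tau_a)$. Since $\tau_a$ is not real, $\epsilon_a$ is small and $q_a\epsilon_a$ is bounded. Choose a finite list $\rho$ of small elements of $KF$ that contains all the $\epsilon_a$ and $q_a\epsilon_a\epsilon_b$ and generates $KF$ over $K$. For instance, one may add the product of each generator of $F$ with $\epsilon_a^{A+1}$, for one fixed $a$.

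Let $y:=(\rho,\kappa\rho)$. As the entries of $y$ are small, a convergent power series can be evaluated at $y$. Let $B\subset{}^*\C$ be the image of the resulting homomorphism $K\{Y\}\to{}^*\C$. It is a local domain with residue field $K$. Let $\m$ be its maximal ideal and $E$ its fraction field. All elements of $\m$ are small, and $E$ contains $KF$ and $\kappa$.

\begin{lemma}\label{inB}
Every $u_a$ lies in $\m$. Consequently $W\subset\m$ and $\Psi_h\in\m$, and $B$ contains the entries of $J$ and $e^\xi$ for all $\xi\in W$.
\end{lemma}

\begin{proof}
By Theorem \ref{nz}, $v_a=u_a\big(\tau_a+\sum_bu_bg_{ab}(u)\big)$ with $g_{ab}\in K\{u\}$. Writing $u_a=\kappa\epsilon_a(1+z_a)$, we turn \eqref{filla} into
\[
(1+z_a)\Big(1+\sum_b\kappa q_a\epsilon_a\epsilon_b\,(1+z_b)\,g_{ab}(u)\Big)=1 .
\]
The second factor equals $1+q_a\epsilon_a\sum_bu_bg_{ab}(u)$, so $z_a\to0$ along the sequence. By the implicit function theorem, $z_a$ is a convergent power series over $K$ in the elements $\kappa\epsilon_b$ and $\kappa q_b\epsilon_b\epsilon_{b'}$, which are entries of $y$.
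\end{proof}

The Weierstrass preparation and division theorems hold in $K\{Y\}$, because they hold, with uniqueness, in both $K[[Y]]$ and $\C\{Y\}$. Hence $B$ is noetherian and has a Noether normalization. That is, there are $K$-linear combinations $x_1,\dots,x_d$ of the entries of $y$ such that $K\{x_1,\dots,x_d\}$ embeds in $B$ and $B$ is finite over it. The partial derivatives with respect to $x_1,\dots,x_d$ extend uniquely to derivations $\partial_1,\dots,\partial_d$ of $E$. Their common field of constants $C$ is algebraic over $K$.

\begin{lemma}\label{chain}
For $f\in K\{Y\}$ and $1\le l\le d$, we have $\partial_l\big(f(y)\big)=\sum_i\frac{\partial f}{\partial Y_i}(y)\,\partial_ly_i$.
\end{lemma}

\begin{proof}
The difference of the two sides is a derivation $K\{Y\}\to E$ that vanishes on polynomials. As $B$ is finite over $K\{x_1,\dots,x_d\}$, its values lie in a finitely generated $B$-submodule $U$ of $E$. For every $T$, the series $f$ is congruent to a polynomial modulo $(Y)^{T+1}$, so the value at $f$ lies in $\m^TU$. By Krull's intersection theorem it is $0$.
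\end{proof}

The next lemma is where the polynomial bounds are essential.

\begin{lemma}\label{runge}
We have $d\ge m$.
\end{lemma}

\begin{proof}
Choose $m$ entries $\rho'$ of $\rho$ that are algebraically independent over $K$. They are sequences in $K$ of logarithmic Weil height $O(\log H)$. By Liouville's inequality there is a constant $c_1$ such that, for every $D\ge1$ and every nonzero $P\in K[X_1,\dots,X_m]$ of degree at most $D$,
\begin{equation}\label{liou}
|P(\rho')|\ge c(P)\,H^{-c_1D}\qquad\text{for some }c(P)>0 .
\end{equation}
Choose $\epsilon>0$ with $|y_i|\le H^{-\epsilon}$ for all $i$, and an integer $c_2>c_1/\epsilon$.

Since $B$ is finite over $K\{x_1,\dots,x_d\}$, we have $\dim_KB/\m^{c_2D}=O(D^d)$. The polynomials of degree at most $D$ form a space of dimension at least $D^m/m!$. If $d<m$, then for some large fixed $D$ there is a nonzero $P$ with $P(\rho')\in\m^{c_2D}$. This gives $|P(\rho')|=O(H^{-\epsilon c_2D})$, contradicting \eqref{liou}.
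\end{proof}

Now let $\Omega:=\Omega_{E/K}=\Omega_{E/C}$. From here on, $df$ denotes the K\"ahler differential of $f\in E$. Let $\mathcal N\subset\Omega$ be the subspace of forms whose contraction with every $\partial_l$ is zero. For $\xi\in W$ and $1\le h\le2k$, put
\begin{align*}
\alpha(\xi)&:=\frac{d(e^\xi)}{e^\xi}-d\xi,\\
\eta_h&:=d\Psi_h-\sum_{a=(h,j)}(v_a\,du_a-u_a\,dv_a)-2\sum_{a=(h,j)}\big(v_a\,\alpha(u_a)-u_a\,\alpha(v_a)\big).
\end{align*}
The map $\alpha$ is $\Q$-linear. By Lemma \ref{chain} and \eqref{psi}, all these forms lie in $\mathcal N$. Let $\mathcal A$ be the $E$-span of $\alpha(W)$.

\begin{lemma}\label{axdilog}
If $e\in E^{2k}$ and $\sum_he_h\eta_h\in\mathcal A$, then $e\in\I\otimes E$.
\end{lemma}

\begin{proof}
The forms $\alpha(\xi)$ are closed. For $\eta_h$ we compute
\begin{align}
d\eta_h&=2\sum_{a=(h,j)}\big(du_a\wedge dv_a+\alpha(u_a)\wedge dv_a+du_a\wedge\alpha(v_a)\big)\notag\\
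&=2\sum_{a=(h,j)}\Big(\frac{dM_a}{M_a}\wedge\frac{dL_a}{L_a}-\alpha(u_a)\wedge\alpha(v_a)\Big)
=-2\sum_{a=(h,j)}\alpha(u_a)\wedge\alpha(v_a).\label{deta}
\end{align}
The last equality follows from \eqref{dlog} and the symmetry of $J$. By Cartan's formula, the Lie derivative along each $\partial_l$ therefore kills every $\alpha(\xi)$ and every $\eta_h$.

It follows that the space of $E$-linear relations among any finite set of these forms is preserved when $\partial_l$ is applied to the coefficients. Its basis in reduced row echelon form must then have constant entries. So every such relation is an $E$-combination of relations with coefficients in $C$.

We claim that $\alpha$ induces an injection $W\otimes_\Q E\to\Omega$. Otherwise there is a nontrivial relation over $C$. Expanding its coefficients in a $\Q$-basis, we write it as $\sum_lc_l\,\alpha(\xi_l)=0$, where the $c_l\in C$ are linearly independent over $\Q$ and the $\xi_l\in W$ are nonzero. By Lemma \ref{ax}, each $e^{\xi_l}$ is algebraic. By \eqref{smallalg}, $e^{\xi_l}=1$, so the small element $\xi_l$ is $0$. This contradiction proves the claim.

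To prove the lemma, we may assume that $e\in C^{2k}$ and that $\sum_he_h\eta_h$ is a $C$-combination of the $\alpha(\xi)$. It is then closed. By \eqref{deta}, the element $\sum_h\omega_h\otimes e_h$ maps to $0$ in $\bigwedge^2_E\Omega$. By the claim it is $0$, which means $e\in\I\otimes E$.
\end{proof}

\subsection{At most one relation}
Let $E_0\subset E$ be the field generated over $KF$ by $\kappa$ and all the $u_a,v_a,M_a,L_a$. Let $\Omega_0\subset\Omega$ be the $E$-span of $dE_0$. Since $\pi$ and $\lambda(s_i)$ lie in $E_0$, as does $\overline{\lambda(s_i)}$, equation \eqref{delta} gives
\begin{equation}\label{ddelta}
d\Delta(s_i)\equiv\frac{d\Psi_i}{4\sqrt{-1}},\qquad d\overline{\Delta(s_i)}\equiv-\frac{d\Psi_{k+i}}{4\sqrt{-1}}\pmod{\Omega_0}.
\end{equation}
Relations among complex volumes thus give elements of
\[
\mathcal R:=\Big\{e\in E^{2k}\;:\;\sum_he_h\,d\Psi_h\in\Omega_0\Big\}.
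\]

\begin{proposition}\label{core}
Any two elements of $\mathcal R$ are linearly dependent modulo $\I\otimes E$.
\end{proposition}

\begin{proof}
We first show that $\Omega_0$ is spanned by $dF$, $d\kappa$ and $\mathcal A$. Modulo these forms, we have $dM_a/M_a\equiv du_a$ and $dL_a/L_a\equiv dv_a$. Hence $dv_a\equiv\sum_bJ_{ab}\,du_b$ by \eqref{dlog}. Differentiating \eqref{filla}, we get
\[
p_a\,du_a+q_a\sum_bJ_{ab}\,du_b\equiv0 .
\]
After the $a$-th equation is multiplied by $\epsilon_a$, the matrix of this system differs from the identity by small entries. So it is invertible, and all of $du_a,dv_a,dM_a,dL_a$ are congruent to $0$. Therefore
\[
\dim\Omega_0\le m+1+\dim\mathcal A .
\]

As $x_1,\dots,x_d\in E_0$, contraction with $\partial_1,\dots,\partial_d$ maps $\Omega_0$ onto $E^d$. By Lemma \ref{runge},
\[
\dim(\Omega_0\cap\mathcal N)=\dim\Omega_0-d\le1+\dim\mathcal A .
\]
Thus $\mathcal A$ has codimension at most $1$ in $\Omega_0\cap\mathcal N$.

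Since $\eta_h\equiv d\Psi_h$ modulo $\Omega_0$, the form $\sum_he_h\eta_h$ lies in $\Omega_0\cap\mathcal N$ for every $e\in\mathcal R$. Given two elements of $\mathcal R$, some nontrivial combination $e$ of them therefore satisfies $\sum_he_h\eta_h\in\mathcal A$. Lemma \ref{axdilog} completes the proof.
\end{proof}

The following lemma describes the relations that come from $\I$.

\begin{lemma}\label{forced}
If $e\in\I$, then $\sum_he_h\Psi_h=0$ and $\sum_{i=1}^k(e_i-e_{k+i})\,\ell(s_i)=0$.
\end{lemma}

\begin{proof}
Apply the alternating $\Q$-bilinear map $(\xi,\xi')\mapsto\xi'\partial_l\xi-\xi\partial_l\xi'$ to $\sum_he_h\omega_h=0$. By Lemma \ref{chain} and \eqref{psi}, the result is $\partial_l(\sum_he_h\Psi_h)=0$. So $\sum_he_h\Psi_h$ is a small element of $C$, and it vanishes by \eqref{smallalg}.

For the second identity, apply $(\xi,\xi')\mapsto\im(\overline\xi\xi')$. By \eqref{area}, this sends $\omega_i$ to $2\pi\ell(s_i)$ and $\omega_{k+i}$ to $-2\pi\ell(s_i)$.
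\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Suppose the theorem fails. Then there is a sequence of fillings as in Section \ref{setting}, each term carrying two relations $c,c'$ of height at most $H^A$, such that no nontrivial rational combination of $c$ and $c'$ is a relation among the $\ell(s_i)$. We include the entries of $c$ and $c'$ in $F$.

Since $\vol\M-\vol\M_{s_i}=-\re\Delta(s_i)$, equation \eqref{ddelta} shows that $(c,-c)$ and $(c',-c')$ lie in $\mathcal R$. By Proposition \ref{core} they are dependent modulo $\I\otimes E$. Their entries lie in $F$, so there is a nonzero pair $(t,t')\in F^2$ with
\[
t\,(c,-c)+t'\,(c',-c')\in\I\otimes F .
\]
Lemma \ref{forced} gives $\sum_i(tc_i+t'c'_i)\,\ell(s_i)=0$. As $t$ and $t'$ are sequences of rational numbers, this is a contradiction for almost all $\nu$.\qed

\section{Main Result II}
We keep the setting of Section \ref{setting}. To use Proposition \ref{core} for complex volumes, we need to determine $\I$ in terms of the cusp shapes.

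\subsection{Preliminary proposition}
To each index $a$ we attach two points of the projective line: the \emph{slope line} $S_a$, spanned by $(p_a,q_a)$, and the \emph{shape line} $T_a$, spanned by $(\tau_a,-1)$. We write $a\sim b$ if a single element of $\mathrm{PGL}_2(\Q)$ carries $S_a$ to $S_b$ and $T_a$ to $T_b$. For an equivalence class $\gamma$, let $W_\gamma$ be the $\Q$-span of the $u_a,v_a$ with $a\in\gamma$.

\begin{proposition}\label{blocks}
The space $W$ is the direct sum of the spaces $W_\gamma$.
\end{proposition}

\begin{proof}
Let $R\subset\bigoplus_a\Q^2$ be the space of all $(f_a,g_a)_a$ with $\sum_a(f_au_a+g_av_a)=0$. We must show that $R$ is the direct sum of its intersections with the spaces $\bigoplus_{a\in\gamma}\Q^2$. Let $S:=\bigoplus_aS_a$ and $T:=\bigoplus_aT_a$. After extending scalars, put
\[
\mu:=\dim(R\cap S),\qquad\mu'':=\dim(R\cap T).
\]

\emph{Step 1: $\dim R\le\mu+\mu''$.} Let $G\subset\G^{2N}$ be the subtorus defined by the characters in $R\cap\Z^{2N}$. Let $\Y\subset G$ be the smallest closed subvariety over $\overline\Q$ containing the point $P:=(M_a,L_a)_a$. It is irreducible, and a closed set over $\overline\Q$ contains $\Y$ exactly when it contains $P_\nu$ for almost all $\nu$. For $\xi\in W$, the equation $e^\xi=1$ forces $\xi=0$. So $\Y$ lies in no proper algebraic subgroup of $G$.

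For almost all $\nu$, the equations $M_a^{p_a}L_a^{q_a}=1$ define a subgroup of codimension $N-\mu$ in $G$, which contains $P_\nu$. By Theorems \ref{height} and \ref{nondense},
\[
N-\mu\le\dim\Y .
\]

On the other hand, $\dim\Y$ is the dimension of the span of the forms $dM_a/M_a$ and $dL_a/L_a$ in $\Omega$. By \eqref{dlog}, the forms $dM_a/M_a$ alone span this space, and every element of $R$ gives a relation
\[
\sum_b\Big(f_b+\sum_ag_aJ_{ab}\Big)\frac{dM_b}{M_b}=0 .
\]
The coefficients differ from $f_b+g_b\tau_b$ by small elements. The map $(f_b,g_b)_b\mapsto(f_b+g_b\tau_b)_b$ has kernel $T$, so it has rank $\dim R-\mu''$ on $R\otimes\C$. A small perturbation cannot lower the rank. Hence $\dim\Y\le N-(\dim R-\mu'')$, and Step 1 follows.

\emph{Step 2: four subspaces of half the dimension.} The field $\Q$ is algebraically closed in $F$, so $\overline\Q\otimes F\otimes F\otimes F$ is a domain. We work over its fraction field. The three copies of $F$ give three copies $S^1,S^2,S^3$ of $S$, each meeting $R$ in dimension $\mu$.

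Each slope $p_a/q_a$ is in lowest terms and has $|p_a/q_a|\to\infty$. So it is not a constant sequence, and it is transcendental over $\Q$. Consequently, for each $a$, the five lines $S^1_a,S^2_a,S^3_a,T_a,\overline T_a$ are distinct, and any two of $S^1,S^2,S^3,T,\overline T$ are complementary. As $R$ is rational, $\dim(R\cap\overline T)=\mu''$. It follows that $2\mu\le\dim R$ and $2\mu''\le\dim R$. Together with Step 1, this gives
\[
\mu=\mu''=\tfrac12\dim R .
\]

\emph{Step 3: cross-ratios.} Let $\Pi$ be the projection onto $S^1$ along $S^2$, and $\Pi'$ the projection onto $S^3$ along $T$. By Step 2, both preserve $R$. On the $a$-th plane, $\Pi-\Pi'$ has trace zero, so its square is the scalar $1-\chi_a$, where $\chi_a$ is the trace of $\Pi\Pi'$ on that plane. This trace is a cross-ratio of $S^1_a,S^2_a,S^3_a,T_a$. Thus $R$ decomposes along the partition of the indices by the value of $\chi_a$. It remains to show that $\chi_a=\chi_b$ implies $a\sim b$.

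Let $\sigma$ be the M\"obius transformation taking $(S^1_a,S^2_a,T_a)$ to $(S^1_b,S^2_b,T_b)$. It is defined over the field $F'$ generated by $\overline\Q$ and the first two copies of $F$. If $\chi_a=\chi_b$, then $\sigma(S^3_a)=S^3_b$. As $S^3_a$ is transcendental over $F'$, the graph of $\sigma$ is the smallest $F'$-variety containing $(S^3_a,S^3_b)$. The third copy of $F$ is linearly disjoint from $F'$ over $\Q$, so this variety is defined over $\Q$. Hence $\sigma\in\mathrm{PGL}_2(\Q)$ and $a\sim b$.
\end{proof}

Let $\I^+:=\{e\in\Q^k:\sum_{i\le k}e_i\omega_i=0\}$.

\begin{corollary}\label{split}
If $\M$ has chiral cusp shapes, then $\I=\I^+\oplus\I^+$. If they are also non-symmetric, then every $e\in\I^+$ satisfies $\sum_ie_i[s_i]=0$ for almost all $\nu$.
\end{corollary}

\begin{proof}
Let $e\in\I$. By Proposition \ref{blocks}, for each class $\gamma$ we have
\begin{equation}\label{class}
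\sum_{a=(h,j)\in\gamma}e_h\,u_a\wedge v_a=0,
\end{equation}
where the sum is over all elements of $\gamma$. If $a\sim b$, then $\tau_a$ and $\tau_b$ are commensurable. By chirality, no class contains both an index with $h\le k$ and one with $h>k$. So $\sum_{h\le k}e_h\omega_h$ and $\sum_{h>k}e_h\omega_h$ vanish separately. Complex conjugation exchanges $\omega_i$ and $\omega_{k+i}$, and the first statement follows.

Suppose the shapes are also non-symmetric. Then $(h,j)\sim(h',j')$ with $h,h'\le k$ forces $j=j'$. The corresponding element of $\mathrm{PGL}_2(\Q)$ fixes a shape line, and it is trivial because $\tau_j$ is not quadratic. So a class with $h\le k$ consists of the fillings having a given slope on a given cusp.

Apply $(\xi,\xi')\mapsto\im(\overline\xi\xi')$ to \eqref{class}. By \eqref{area}, the numbers $\im(\overline u_av_a)$ with $a\in\gamma$ are positive and their ratios tend to $1$. Hence the $e_h$ occurring in \eqref{class} sum to $0$. Taken over all such classes, this says that $\sum_ie_i[s_i]=0$.
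\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Take a sequence of counterexamples $s_1,s_2$, so that $k=2$. We have
\[
\Delta(s_1)-\Delta(s_2)=\sqrt{-1}\,\pi^2c
\]
for an integer $c$, which is bounded because $\Delta$ is. By \eqref{ddelta}, this equation and its complex conjugate show that
\[
(1,-1,0,0),\ (0,0,1,-1)\in\mathcal R .
\]
By Proposition \ref{core}, a nontrivial combination of these two vectors lies in $\I\otimes E$. Since $\I=\I^+\oplus\I^+$, we get $(1,-1)\in\I^+$.

Lemma \ref{forced} now gives $\Psi_1=\Psi_2$. By \eqref{delta}, the two pseudo complex volumes agree for almost all $\nu$. If the cusp shapes are also non-symmetric, Corollary \ref{split} gives $s_1=s_2$ for almost all $\nu$. In either case we have a contradiction.\qed

\section{Main Result III}

\subsection{Verification of Theorem \ref{main3}}
Take a sequence of counterexamples to (1) or to (2), and include the coefficients of the polynomials in $F$. Since their degrees are bounded, the polynomials define nonzero polynomials over $F$.

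The fillings are independent, so $\I=0$ by Corollary \ref{split}. Proposition \ref{core} gives $\dim\mathcal R\le1$. By \eqref{ddelta}, the $2k$ elements $\Delta(s_i),\overline{\Delta(s_i)}$ have transcendence degree at least $2k-1$ over $E_0$, and hence over its subfield $F(\pi)$.

Moreover, $\pi$ is transcendental over $F$. Otherwise, for almost all $\nu$, it would be a root of a nonzero rational polynomial. Therefore
\begin{equation}\label{trdeg}
\mathrm{trdeg}_F\,F\big(\pi,\Delta(s_1),\overline{\Delta(s_1)},\dots,\Delta(s_k),\overline{\Delta(s_k)}\big)\ge2k .
\end{equation}

(1) Suppose a nonzero polynomial over $F$ vanishes at $(\pi,\Delta(s_1),\dots,\Delta(s_k))$. Then the $\Delta(s_i)$ have transcendence degree at most $k-1$ over $F(\pi)$. Complex conjugation fixes $F(\pi)$, so the same holds for the $\overline{\Delta(s_i)}$. The left side of \eqref{trdeg} is then at most $2k-1$, a contradiction.

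(2) By \eqref{trdeg}, the prime ideal of polynomials over $F$ vanishing at the given point, which has $2k+1$ coordinates, has codimension at most $1$. It is therefore principal. So the two polynomials have a nonconstant common factor over $F$, and hence over $\Q$ for almost all $\nu$. This is again a contradiction.\qed

\medskip
\noindent\textbf{Remark.} Hypotheses of both kinds are needed in Theorem \ref{main3}. For the figure-eight knot complement, whose cusp shape is not chiral, the fillings $p/q$ and $-p/q$ always have the same volume, so (2) fails. For a $2$-cusped manifold whose cusps are strongly geometrically isolated (see \cite{J4}), $\Delta(s)$ is a sum of one term for each cusp. The four fillings obtained from two slopes on each cusp then satisfy a linear relation, so independence cannot be replaced by distinctness for such a manifold.

\subsection{Application of Theorem \ref{main3}}\label{appl}
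We first record a consequence for the real volume, valid for any number of cusps.

\begin{corollary}
Let $\M$ have chiral and non-symmetric cusp shapes, and let $A\ge1$. For all sufficiently large $H$, no three distinct fillings in $\D(H,A)$ have the same volume.
\end{corollary}

\begin{proof}
Three distinct fillings are independent. Indeed, the vectors $[s_i]$ have entries $0$ and $1$ with the same sum $n$, and no three vertices of a cube are collinear. Equal volumes would give two coprime linear forms vanishing at the $\re\Delta(s_i)$, contrary to Theorem \ref{main3}(2).
\end{proof}

The next corollary concerns Conjecture \ref{c3} and the rationality of Chern--Simons invariants. For $A\ge2$, the set $\D(H,A)$ in it contains on the order of $H^{2A}$ slopes.

\begin{corollary}\label{one}
Let $\M$ be a $1$-cusped hyperbolic $3$-manifold with chiral cusp shape, and let $A\ge1$. For all sufficiently large $H$, the following hold.
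\begin{enumerate}
\item There is at most one unordered pair of distinct $s,s'\in\D(H,A)$ for which
\[
\frac{\vol\M-\vol\M_s}{\vol\M-\vol\M_{s'}}
\]
is a rational number with numerator and denominator at most $H^A$.
\item There is at most one $s\in\D(H,A)$ for which $(\mathrm{CS}\,\M_s-\mathrm{CS}\,\M)/\pi^2$ is a rational number with denominator at most $H^A$.
\item For distinct $s,s'\in\D(H,A)$, the ratio $\Delta(s)/\Delta(s')$ is not a root of any nonzero integer polynomial of degree at most $A$ and height at most $H^A$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem \ref{main3} with $A+1$ in place of $A$ and $k\le4$. Two different pairs in (1) would give two non-proportional linear forms vanishing at the $\re\Delta(s_i)$. Two different slopes in (2) would give the coprime polynomials $b_1Y_1-a_1X^2$ and $b_2Y_2-a_2X^2$, with $b_1b_2\ne0$, vanishing at $X=\pi$ and $Y_i=\im\Delta(s_i)$. Both contradict Theorem \ref{main3}(2). Statement (3) follows from Theorem \ref{main3}(1) after homogenizing the polynomial.
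\end{proof}

For example, the invariant trace field of the complement of the knot $5_2$ is the cubic field of discriminant $-23$ \cite{MR}. By Lemma \ref{odd}, Theorem \ref{main3} and Corollary \ref{one} apply to the surgeries on this knot.

\end{document}
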